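\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Witt}{\mathrm W}
\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\RG}{\mathrm RG}
\newcommand{\RL}{\mathrm RL}
\newcommand{\h}{\mathrm h}
\newcommand{\Weyl}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{A short proof that the Witt rings of many\\ flag varieties are exterior algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

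\begin{abstract}
Hemmert and Zibrowius proved that the Witt ring of a complex flag variety $G/L$ is an exterior algebra in a large range of cases. We give a short proof that needs no computer. The theorem reduces to the surjectivity of a single restriction map, and for the exceptional groups this surjectivity comes down to comparing the lengths of at most four weights with those of their competitors. The argument also covers three flag varieties of type $E_8$ that were left open. We then recover the degrees of the generators and the complete result for $F_4$.
\end{abstract}

Let $G$ be a simply-connected compact Lie group with Dynkin diagram $\Sigma$. Each subdiagram $H\subset\Sigma$ determines a Levi subgroup $L_H$ and a complex flag variety $G/L_H$. The torsion in the real K-theory of this variety is governed by its $\ZZ/4$-graded Witt ring, whose components are the cokernels of realification:
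\[
 \Witt^i(G/L_H):=\operatorname{coker}\bigl(\K^{2i}(G/L_H)\to\KO^{2i}(G/L_H)\bigr).
\]
Zibrowius gave a uniform computation of this ring for full flag varieties \cite{Z}, and Hemmert treated the classical groups \cite{He}. For exceptional groups, the most general result we know of is the main theorem of their joint paper \cite[Theorem~2]{HZ}. We reprove it here in a somewhat stronger form.

For $J\subset\Sigma$, let $w_J$ be the longest element of the Weyl group $\Weyl_J$, and put $[J]:=-w_J$. This involution permutes the nodes of $J$, and we write $|J/[J]|$ for the number of its orbits.

\begin{maintheorem}\label{thm:main}
Let $G$ be simple, and let $H$ be connected or empty. Suppose that one of the following holds:
\begin{itemize}
\item $G$ is classical, and $H$ is not of type $D_{2k}$ with $k>1$.
\item $G$ is exceptional, and $H$ is empty or of type $A_k$, $B_k$ or $E_6$.
\end{itemize}
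Then $\Witt^*(G/L_H)$ is an exterior algebra over $\ZZ/2$ on $|\Sigma/[\Sigma]|-|H/[H]|$ generators of odd degrees.
\end{maintheorem}

The classical cases are the same as in \cite[Theorem~2]{HZ}. The exceptional cases of that theorem form the middle column of Table~\ref{table}. In the last column, the entries for $F_4$, $E_6$ and $E_7$ fall under other results of \cite{HZ}, whereas the three entries for $E_8$ are marked as unknown in \cite[Table~1]{HZ}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
$G$ & $H$ in \cite[Theorem~2]{HZ} & further proper $H$ in Theorem~\ref{thm:main}\\
\midrule
$G_2$ & $\emptyset$, $A_1$ & \\
$F_4$ & $\emptyset$, $A_1$, $A_2$ & $B_2$, $B_3$\\
$E_6$ & $\emptyset$, $A_1,\dots,A_4$ & $A_5$\\
$E_7$ & $\emptyset$, $A_1,\dots,A_4$, $A_5''$, $E_6$ & $A_5'$, $A_6$\\
$E_8$ & $\emptyset$, $A_1,\dots,A_4$, $E_6$ & $A_5$, $A_6$, $A_7$\\
\bottomrule
\end{tabular}
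\caption{The exceptional cases. In the numbering of \cite{Bo}, $A_5''$ is the subdiagram $\{\alpha_2,\alpha_4,\alpha_5,\alpha_6,\alpha_7\}$ of $E_7$, and $A_5'$ is any other subdiagram of type $A_5$.}
\label{table}
\end{table}

We also give short proofs of the two results that accompany the main theorem \cite[Theorems~3 and~4]{HZ}. The first determines the degrees.

\begin{maintheorem}\label{thm:degrees}
In the classical cases of Theorem~\ref{thm:main}, and in the cases in the middle column of Table~\ref{table}, exactly one subdiagram $I\subset\Sigma$ satisfies
\begin{enumerate}
\item[(i)] $[\Sigma]I=I$,
\item[(ii)] $[\Sigma]=[I]$ on $I$, and
\item[(iii)] $w_\Sigma w_I$ is conjugate to $w_H$ in the Weyl group of $G$.
\end{enumerate}
It has $|I/[I]|=|\Sigma/[\Sigma]|-|H/[H]|$. If $b_\RR(I)$, $b_\CC(I)$ and $b_\HH(I)$ count the nodes of $I$ whose fundamental representation of $G$ is real, complex and quaternionic, respectively, then $\Witt^*(G/L_H)$ has $b_\HH(I)$ exterior generators in degree~$1$ and $b_\RR(I)+\frac12b_\CC(I)$ in degree~$3$.
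\end{maintheorem}

\begin{maintheorem}\label{thm:F4}
For $G=F_4$ and arbitrary $H$, the ring $\Witt^*(G/L_H)$ is exterior on $4-|H/[H]|$ generators, all in degree~$3$.
\end{maintheorem}

\begin{example}[$E_8$]
For $G=E_8$, all generators in Theorem~\ref{thm:main} have degree~$3$ (see the end of \S\,\ref{sec:types}). There are five of them when $H$ is of type $A_5$ or $A_6$, and four when $H$ is of type $A_7$. In the last case, the groups $\Witt^0,\dots,\Witt^3$ have dimensions $2,4,6,4$.
\end{example}

\begin{rem}
Balmer's Witt ring of the corresponding variety over an algebraically closed field of characteristic not two is isomorphic to the ring considered here \cite[Introduction]{He}. So the three theorems hold over such fields as well.
\end{rem}

\subsection*{Acknowledgments}
Much of the framework is borrowed. The passage to Tate cohomology of representation rings, the generators $u$ defined by equations $u+u^*=f$, and the test for their degrees come from \cite{Z}. Lemma~\ref{lem:base} varies the exact sequences of \cite[Proposition~4.1]{Z}. Lemma~\ref{lem:orbits} and the idea of intersecting Weyl orbits with the monoid $M_H$ are from \cite{HZ}, and our condition (solitary) is a weakening of their condition (orbit basis). The statement of Lemma~\ref{lem:chamber}, and its reduction to signs of roots, are also theirs. Theorem~\ref{thm:F4} and the vanishing of odd squares go back to Hemmert's thesis \cite[Theorem~7.13, Proposition~4.6]{Thesis}. The modules in \S\,\ref{sec:model} imitate the Koszul complexes familiar from the cohomology of homogeneous spaces \cite{Ca}. No result of \cite{HZ} or \cite{Thesis} is assumed below.

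\section{Overview}\label{sec:overview}
Write $L:=L_H$, $n:=|\Sigma/[\Sigma]|$, $m:=|H/[H]|$ and $d:=n-m$. Duality is an involution on the complex representation rings $\RG$ and $\RL$, and restriction induces a map of Tate cohomology rings
\[
 \pi\colon\h^+(\RG)\to\h^+(\RL).
\]
Let $\fm\subset\h^+(\RG)$ be the maximal ideal of classes of even rank. It contains $\ker\pi$, as restriction preserves ranks. The target of $\pi$ has a basis indexed by the monoid $M_H$ of $H$-dominant weights fixed by $[H]$. Call $\tau\in M_H$ \emph{solitary} if its orbit under the Weyl group of $G$ contains no other element of $M_H$. We show that the hypotheses of Theorem~\ref{thm:main} imply the first of the following conditions, and that each condition implies the next.
\begin{description}
\item[(solitary)] The monoid $M_H$ is free, and its $m$ basis elements are solitary.
\item[(regular)] The map $\pi$ is surjective, and $(\ker\pi)_\fm$ is generated by elements $f_1,\dots,f_d\in\ker\pi$ that form a regular sequence in $\h^+(\RG)_\fm$.
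\item[(ext)] $\Witt^*(G/L)$ is an exterior algebra on $d$ generators of odd degrees.
\end{description}

The proof in \cite{HZ} divides $\RL$ by one element of $\RG$ at a time and computes the Tate cohomology of each quotient. This calls for a special choice of these elements, justified type by type in \cite[\S\,2.4]{HZ}, and for a knowledge of their images under $\pi$. The latter comes from a cell decomposition and an inspection of all positive roots, done by computer for the exceptional groups \cite[\S\,3.1]{HZ}.

We instead replace $\RL$ by a small explicit $\RG$-module that has the same Tate cohomology at $\fm$. For this, there is no need to know where $\pi$ sends any given generator. In Theorem~\ref{thm:main}, both its source and its target are polynomial rings, so surjectivity is all that matters. And surjectivity is easy to check, because weights of different lengths cannot be conjugate.

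The proof of Theorem~\ref{thm:main} occupies \S\S\,\ref{sec:setup}--\ref{sec:main}. The remaining two sections deal with Theorems~\ref{thm:degrees} and~\ref{thm:F4}.

\section{The setup}\label{sec:setup}

\subsection{Notation}
Let $X$ be the weight lattice of $G$, and let $\Weyl:=\Weyl_\Sigma$. Fix a $\Weyl$-invariant inner product on $X\otimes\RR$. For $J\subset\Sigma$, let $V_J$ be the $(-1)$-eigenspace of $w_J$. It lies in the span $\RR J$ and has dimension $|J/[J]|$. It is spanned by the monoid
\[
 M_J:=\{\tau\in X\cap V_J\mid(\alpha,\tau)\geq0\text{ for all }\alpha\in J\}.
\]
If a weight $\tau$ is $J$-dominant, then $[J]\tau$ is the $J$-dominant element of $\Weyl_J(-\tau)$. Hence, for such $\tau$,
\begin{equation}\label{eq:selfdual}
 \tau\in M_J\iff-\tau\in\Weyl_J\tau.
\end{equation}
The monoid $M_\Sigma$ is free on the $n$ sums of fundamental weights $\omega_o:=\sum_{\alpha\in o}\omega_\alpha$, where $o$ runs through the $[\Sigma]$-orbits in $\Sigma$.

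\subsection{Witt rings and Tate cohomology}
The Tate cohomology $\h^*(P)=\h^+(P)\oplus\h^-(P)$ of an abelian group with involution $*$ is defined by
\[
 \h^\pm(P):=\{p\in P\mid p^*=\pm p\}\,/\,\{p\pm p^*\mid p\in P\}.
\]
It is a vector space over $\ZZ/2$. It takes short exact sequences to exact hexagons, and it vanishes if $P$ is a direct sum of two subgroups exchanged by~$*$. Involutions on $\RG$-modules are required to satisfy $(ap)^*=a^*p^*$, so that $\h^*(P)$ is an $\h^+(\RG)$-module.

Let $\fa\subset\RG$ be the ideal of elements of rank zero. Like \cite{Z} and \cite{HZ}, we start from three general theorems.
\begin{itemize}
\item (Pittie, Steinberg \cite[Theorem~1.1]{St}) $\RL$ is a free $\RG$-module.
\item (Hodgkin \cite[Lemma~9.2]{Ho}) Forming associated bundles gives an isomorphism of rings with involution $\RL/\fa\RL\cong\K(G/L)$.
\item (Bousfield, see \cite[\S\,1.2]{Z}) Complexification gives a ring isomorphism $\Witt^*(G/L)\cong\h^*(\K(G/L))$, under which $\Witt^1\oplus\Witt^3$ corresponds to $\h^-$.
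\end{itemize}
We use the last two isomorphisms as identifications.

The ring $\RL=\ZZ[X]^{\Weyl_H}$ has a basis of orbit sums $S_H(\tau):=\sum_{\mu\in\Weyl_H\tau}e^\mu$, indexed by the $H$-dominant weights. For $\tau\in M_H$, let $s_H(\tau)$ be the class of $S_H(\tau)$ in $\h^+(\RL)$.

\begin{lem}\label{lem:orbits}
The following hold for every $H\subset\Sigma$.
\begin{enumerate}
\item[(a)] $\h^-(\RL)=0$, and the $s_H(\tau)$ with $\tau\in M_H$ form a basis of $\h^+(\RL)$.
\item[(b)] The map $s_H$ takes generators of $M_H$ to ring generators of $\h^+(\RL)$, and linearly independent weights to algebraically independent classes.
\item[(c)] $\pi(s_\Sigma(\omega))=\sum_{\tau\in\Weyl\omega\cap M_H}s_H(\tau)$ for all $\omega\in M_\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Duality permutes the orbit sums by the rule $S_H(\tau)^*=S_H([H]\tau)$. This gives (a), and (c) follows on splitting $\Weyl\omega$ into $\Weyl_H$-orbits. For (b), order $X$ by a real linear form $\ell$ that is injective on $X$ and positive on $\Sigma$. The leading term of $S_H(\tau)$ is $e^\tau$, so
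\begin{equation}\label{eq:leading}
 s_H(\tau)s_H(\tau')=s_H(\tau+\tau')+\text{lower basis elements}.
\end{equation}
The claim on independence follows. The elements of $M_H$ are non-negative combinations of the roots in $H$, so each has only finitely many predecessors in $M_H$. The claim on generators thus follows by induction.
\end{proof}

Taking $H=\Sigma$, we see that $\h^-(\RG)=0$ and that $\h^+(\RG)$ is a polynomial ring on the $n$ classes $s_\Sigma(\omega_o)$.

\subsection{A base change lemma}
\begin{lem}\label{lem:base}
Let $\phi\colon P\to Q$ be a map of free $\RG$-modules with involution. If $\h^*(P)_\fm\to\h^*(Q)_\fm$ is bijective, then so is $\h^*(P/\fa P)\to\h^*(Q/\fa Q)$.
\end{lem}
\begin{proof}
Localize $P$ and $Q$ by inverting the self-dual elements of $\RG$ of odd rank. This localizes their Tate cohomology at $\fm$. On $P/\fa P$ and $Q/\fa Q$ it inverts the odd integers, which has no effect on Tate cohomology. So we may assume that $\h^*(\phi)$ is bijective, with $P$ and $Q$ now flat.

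The ring $\RG$ is polynomial on the fundamental representations minus their ranks. These variables generate $\fa$ and are permuted by $*$. We divide them out one $*$-orbit at a time; the quotient modules remain flat over the polynomial ring in the remaining variables.

For a self-dual polynomial $y\neq0$, the sequence $0\to P\xrightarrow{y}P\to P/yP\to0$ is exact, and likewise for $Q$. By the five lemma, $\h^*(P/yP)\to\h^*(Q/yQ)$ is bijective. This deals with a self-dual variable. For a pair of variables $x\neq x^*$, take $y=xx^*$. Flatness gives $xP\cap x^*P=yP$, so the kernel of $P/yP\to P/(x,x^*)P$ is $xP/yP\oplus x^*P/yP$. The involution exchanges these summands. Hence $\h^*(P/yP)\cong\h^*(P/(x,x^*)P)$, and likewise for~$Q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The hypotheses imply condition (solitary)}\label{sec:solitary}
If $H$ is empty, then $M_H=0$ and there is nothing to check. Suppose next that $H$ is of classical type. In the usual coordinates for $H$, the space $V_H$ consists of the following vectors:
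\begin{equation}\label{eq:coordinates}
\begin{aligned}
 &(t_1,\dots,t_m,0,-t_m,\dots,-t_1)&&\text{for $A_k$ (omit the $0$ if $k$ is odd)},\\
 &(t_1,\dots,t_m)&&\text{for $B_k$ and $C_k$},\\
 &(t_1,\dots,t_m,0)&&\text{for $D_k$ with $k$ odd}.
\end{aligned}
\end{equation}
In each case, $H$-dominance means $t_1\geq\dots\geq t_m\geq0$. When $G$ is classical, we take these coordinates from among the usual coordinates for $G$, up to sign, and the other coordinates for $G$ vanish on $V_H$. (Accordingly, the subdiagrams $B_1$, $C_1$, $C_2$ and $D_3$ at the end of $\Sigma$ go by these names.)

The lattice $X\cap V_H$ contains all vectors with $t\in\ZZ^m$. In types $A$ and $B$, they are sums of roots. Types $C$ and $D$ occur only for $G$ of the same type, where the unit vectors are weights. Conversely, pairing with the coroots of $H$ shows that all $2t_i$ and $t_i-t_j$ are integers on $X\cap V_H$. So this lattice is either $\ZZ^m$ or $\ZZ^m\cup(\ZZ+\frac12)^m$. In the first case, $M_H$ is free on the vectors
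\[
 \tau_j:=(\underbrace{1,\dots,1}_{j},0,\dots,0)\in\ZZ^m,\qquad1\leq j\leq m.
\]
In the second case, it is free on $\tau_1,\dots,\tau_{m-1},\frac12\tau_m$.

\paragraph{$G$ classical.}
The Weyl group acts by signed permutations, and the multiset of absolute values of the coordinates determines $t_1\geq\dots\geq t_m\geq0$. So every element of $M_H$ is solitary.

\paragraph{$G$ exceptional, $H$ of type $A_k$ or $B_k$.}
Squared length on $V_H$ is proportional to $\sum t_i^2$. Suppose $m\leq3$. For a half-integral vector, $\sum t_i^2$ lies in $\frac m4+\ZZ$ and so is not an integer. Hence $\tau_j$ is the only element of $M_H$ with $\sum t_i^2=j$, and only $\frac12\tau_m$ can have $\sum t_i^2=\frac m4$. Thus the basis elements are solitary.

The only case with $m>3$ is $A_7\subset E_8$. Here $X$ is the root lattice, so $X\cap V_H=\ZZ^4$. Again $\tau_1,\tau_2,\tau_3$ are determined by their lengths. The only other element of $M_H$ with the length of $\tau_4$ is $2\tau_1$. It lies in $2X$ and $\tau_4$ does not, so the two are not conjugate.

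\paragraph{$H$ of type $E_6$.}
The weight lattice of $H$ modulo its root lattice has order three, and $[H]$ acts on this quotient by $-1$. So every $[H]$-invariant weight of $H$ lies in the root lattice, and therefore in $X$. In terms of the fundamental weights $\varpi_i$ of $H$, the monoid $M_H$ is thus free on $\varpi_2$, $\varpi_1+\varpi_6$, $\varpi_4$, $\varpi_3+\varpi_5$. With roots of squared length $2$, their Gram matrix is \cite[Chapter~VI, Plate~V]{Bo}
\[
 \begin{pmatrix}2&2&3&4\\2&4&4&6\\3&4&6&8\\4&6&8&12\end{pmatrix}.
\]
The basis elements have squared lengths $2,4,6,12$. A sum of two or more of them, repetitions allowed, has squared length $8$, $10$ or at least $14$. So all four are solitary.\qed

\subsection{Condition (solitary) implies condition (regular)}\label{sec:regular}
Let $\tau\in M_H$ be solitary. The dominant weight $\omega\in\Weyl\tau$ lies in $M_\Sigma$ by \eqref{eq:selfdual}, and $\pi(s_\Sigma(\omega))=s_H(\tau)$ by Lemma~\ref{lem:orbits}(c). By Lemma~\ref{lem:orbits}(b), $\pi$ is therefore surjective whenever solitary weights generate $M_H$.

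Under condition (solitary), $\h^+(\RL)$ is moreover a polynomial ring in $m$ variables. So $\pi_\fm$ is a surjection between regular local rings of dimensions $n$ and $m$. The kernel of any such surjection is generated by a regular sequence of length $n-m$ \cite[Propositions~2.2.4 and~2.2.5]{BH}. Clearing denominators puts this sequence in $\ker\pi$.\qed

\subsection{Condition (regular) implies condition (ext)}\label{sec:model}
Represent the classes $f_i$ by self-dual elements of $\RG$, again denoted $f_i$. Their ranks are even, so after subtracting these ranks we may assume $f_i\in\fa$. As $\pi$ kills their classes, there are $u_i\in\RL$ with
\[
 u_i+u_i^*=f_i.
\]
In $\K(G/L)=\RL/\fa\RL$ we then have $u_i^*=-u_i$.

\begin{prop}\label{prop:model}
Under condition \textup{(regular)}, $\h^*(\K(G/L))$ is the exterior algebra on the classes $[u_1],\dots,[u_d]\in\h^-(\K(G/L))$.
\end{prop}
\begin{proof}
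Extend the involution to the polynomial ring $\RG[U_1,\dots,U_d]$ by $U_i^*:=f_i-U_i$. Let $P_k$ be the free $\RG$-submodule spanned by the square-free monomials in $U_1,\dots,U_k$. It is preserved by $*$, and $P_0=\RG$. We claim that
\begin{equation}\label{eq:model}
 \h^+(P_k)_\fm=\h^+(\RG)_\fm/(f_1,\dots,f_k),\qquad\h^-(P_k)_\fm=0.
\end{equation}
This holds for $k=0$. For $k>0$ we have $P_k=P_{k-1}\oplus P_{k-1}U_k$, and $P_k/P_{k-1}$ is a copy of $P_{k-1}$ with the involution negated. The connecting map is multiplication by $f_k$, since $pU_k+(pU_k)^*=f_kp$ for self-dual $p$. By induction, the exact hexagon reduces to
\[
 0\to\h^-(P_k)_\fm\to\h^+(P_{k-1})_\fm\xrightarrow{\;f_k\;}\h^+(P_{k-1})_\fm\to\h^+(P_k)_\fm\to0,
\]
and \eqref{eq:model} follows from the regularity of the sequence.

Now map $P_d$ to $\RL$ by substituting $u_i$ for $U_i$. This extends the restriction $\RG\to\RL$ and respects the involutions. By \eqref{eq:model} and condition (regular), it induces a bijection $\h^*(P_d)_\fm\to\h^*(\RL)_\fm$. Both modules are free, so Lemma~\ref{lem:base} yields
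\[
 \h^*(P_d/\fa P_d)\xrightarrow{\;\cong\;}\h^*(\K(G/L)).
\]
The group $P_d/\fa P_d$ is free abelian on the square-free monomials, and $*$ multiplies each of them by a sign. So the square-free monomials in the $[u_i]$ form a basis of the commutative $\ZZ/2$-algebra $\h^*(\K(G/L))$.

Finally, every class $[u]\in\h^-(\K(G/L))$ has square zero. Indeed, the second exterior power gives
\[
 0=\lambda^2(u+u^*)=\lambda^2u+uu^*+(\lambda^2u)^*,
\]
so that $u^2=-uu^*=\lambda^2u+(\lambda^2u)^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It only remains to choose generators that are homogeneous for the $\ZZ/4$-grading. Let $\fn$ be the maximal ideal of the exterior algebra in Proposition~\ref{prop:model}. The components of the $[u_i]$ in $\Witt^1$ and $\Witt^3$ have square zero, so they lie in $\fn$, and they span $\fn/\fn^2$. Pick $d$ of them that form a basis of $\fn/\fn^2$. They generate the algebra because $\fn$ is nilpotent. As the algebra has dimension $2^d$, it is exterior on these generators.
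\end{proof}

\section{Proof of Theorem~\ref{thm:degrees}}

\subsection{Construction of the subdiagram}
Assume the hypotheses of Theorem~\ref{thm:degrees}. Let $\tau_0$ be the sum of the basis elements of $M_H$, and choose $w\in\Weyl$ such that $w\tau_0$ is dominant.

\begin{lem}\label{lem:chamber}
$wM_H\subset M_\Sigma$.
\end{lem}
\begin{proof}
We show that for no root $\gamma$ does $(\gamma,-)$ take both signs on $M_H$. This suffices: for $\alpha\in\Sigma$, the root $w^{-1}\alpha$ is non-negative on $\tau_0$, hence on every basis element. So $wM_H$ consists of dominant weights, and \eqref{eq:selfdual} applies.

If $G$ is classical, then by \eqref{eq:coordinates} each coordinate $x_i$ restricts on $M_H$ to a member of the chain
\[
 t_1\geq\dots\geq t_m\geq0\geq-t_m\geq\dots\geq-t_1.
\]
Every root is a multiple of some $x_i$ or $x_i\pm x_j$, so it does not change sign. If $m\leq1$, the claim is trivial.

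In the remaining cases, $G$ is of type $E$, and $H$ is of type $A_3$, $A_4$, $A_5''$ or $E_6$. Let roots have squared length $2$. Roots of $H$ do not change sign on $M_H$, so let $\gamma$ be any other root. Its projection $\bar\gamma$ to $\RR H$ has inner product $0$ or $\pm1$ with every root of $H$. Hence $\bar\gamma$ is zero or $\Weyl_H$-conjugate to a minuscule fundamental weight $\varpi_j$ of $H$. Such a weight has squared length $j(k+1-j)/(k+1)$ for $A_k$, and $4/3$ for $E_6$. For $A_5''$, the two simple roots outside $H$ project to $0$ and $-\varpi_2$, so only even $j$ occur. In all cases, $|\bar\gamma|^2\leq4/3$.

Put $\delta:=\gamma-w_H\gamma=\bar\gamma-w_H\bar\gamma$. This is an $[H]$-invariant element of $\ZZ H$ with $|\delta|^2\leq16/3<6$, and $(\delta,-)=2(\gamma,-)$ on $V_H$. Separate the positive and negative coefficients in the basis $H$, writing $\delta=\delta_+-\delta_-$. If $\delta_+$ or $\delta_-$ vanishes, we are done. Otherwise,
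\[
 6>|\delta_+|^2+|\delta_-|^2-2(\delta_+,\delta_-),
\]
where the first two terms are positive even integers and $(\delta_+,\delta_-)$ is an integer $\leq0$. So $\delta_+$ and $\delta_-$ are orthogonal and of squared length $2$, hence roots. Their supports are then connected $[H]$-invariant subdiagrams that are disjoint and not adjacent. No such pair exists: in $A_k$ both would contain the middle of the diagram, and in $E_6$ each would contain the branch node or consist of its neighbour $\alpha_2$.
\end{proof}

Define $I$ to be the set of simple roots orthogonal to $w\tau_0$. It is $[\Sigma]$-invariant because $w\tau_0\in M_\Sigma$. For any $[\Sigma]$-invariant $J\subset\Sigma$, put $F_J:=V_\Sigma\cap J^\perp$. This space has the basis $\{\omega_o\mid o\not\subset J\}$. As $w\tau_0$ is the sum of the basis elements of $wM_H$, which are dominant, we have $wM_H\subset F_I$. Since each Weyl orbit contains just one dominant weight, it follows that
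\begin{equation}\label{eq:miss}
 \Weyl\omega_o\cap M_H=\emptyset\quad\text{for every orbit }o\subset I.
\end{equation}

\begin{lem}\label{lem:I}
The subdiagram $I$ is the only one with properties \textup{(i)--(iii)}, and $|I/[I]|=d$.
\end{lem}
\begin{proof}
Let $v:=ww_Hw^{-1}$. Both $v$ and $w_\Sigma$ negate $w\tau_0$, so $w_\Sigma v$ lies in the stabilizer $\Weyl_I$ of this weight. Thus $v=w_\Sigma$ on $I^\perp$, and in particular $v=-1$ on $F_I$. On the other hand, the $(-1)$-eigenspace $wV_H$ of $v$ is spanned by $wM_H\subset F_I$. So $wV_H=F_I$, and comparing dimensions gives $|I/[\Sigma]|=d$.

Being an orthogonal involution, $v$ is the identity on $F_I^\perp$, which contains $I$. The element $w_\Sigma v\in\Weyl_I$ therefore agrees with $w_\Sigma$ on $I$. It sends $I$ to $-I$, so it equals $w_I$. This proves (ii) and (iii), and $|I/[I]|=d$.

Suppose $J$ also satisfies (i)--(iii). By (i) and (ii), $w_\Sigma w_J$ is the identity on $\RR J$. It agrees with $w_\Sigma$ on $J^\perp$, so its $(-1)$-eigenspace is $F_J$. By (iii), $F_J$ is a $\Weyl$-translate of $V_H$. Every weight in $V_H$ is $\Weyl_H$-conjugate to an element of $M_H$, by \eqref{eq:selfdual}. So $\Weyl\omega_o$ meets $M_H$ whenever $o\not\subset J$, and \eqref{eq:miss} shows that $I\subset J$. As $\dim F_I=m=\dim F_J$, we get $I=J$.
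\end{proof}

\subsection{Real and quaternionic generators}\label{sec:types}
Call an element of $\RG$ \emph{real} or \emph{quaternionic} if it comes from a virtual real or quaternionic representation. Elements of the form $a+a^*$ are both.

\begin{lem}\label{lem:degree}
In Proposition~\ref{prop:model}, $[u_i]$ lies in $\Witt^3$ if $f_i$ is real, and in $\Witt^1$ if $f_i$ is quaternionic.
\end{lem}
\begin{proof}
Let $r$ and $q$ denote realification and quaternionification, and let $\eta$ generate $\KO^{-1}(\mathrm{pt})$. Write $[u_i]=z_1+z_3$ with $z_j\in\Witt^j(G/L)$. The full statement of Bousfield's lemma says that $r(u_i)=\eta^2z_1$ in $\KO^0(G/L)$ and $q(u_i)=\eta^2z_3$ in $\KO^4(G/L)$, and multiplication by $\eta^2$ is injective on the Witt groups \cite[\S\S\,1.1--1.2]{Z}.

Suppose $f_i$ comes from the virtual real representation $g$ of $G$. Real representations are determined by their complexifications, so $u_i+u_i^*=f_i$ implies $r(u_i)=g|_L$. As $g$ has rank zero and representations of $G$ give trivial bundles, $r(u_i)$ vanishes in $\KO^0(G/L)$. Hence $z_1=0$. In the quaternionic case, the same argument with $q$ gives $z_3=0$.
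\end{proof}

Let $2\rho^\vee$ be the sum of the positive coroots, and define the \emph{parity} of a weight $\mu$ as that of $\langle2\rho^\vee,\mu\rangle$. Roots are even, so parity is constant on each Weyl orbit and on the weights of each irreducible representation. A self-dual irreducible representation is real if its highest weight is even, and quaternionic if it is odd \cite[Chapter~IX, \S\,7.2, Proposition~1]{Bo}. For $\omega\in M_\Sigma$, the irreducible constituents of $S_\Sigma(\omega)$ all have the parity of $\omega$, and those that are not self-dual occur in dual pairs. So $S_\Sigma(\omega)$ is real for even $\omega$ and quaternionic for odd $\omega$.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Given Lemma~\ref{lem:I}, only the degrees remain. By \eqref{eq:miss} and Lemma~\ref{lem:orbits}(c), $\pi$ kills the $d$ variables $s_\Sigma(\omega_o)$ with $o\subset I$. They generate $\ker\pi$, since a surjection between two polynomial rings in $m$ variables over $\ZZ/2$ is bijective. We may therefore apply Proposition~\ref{prop:model} to the elements
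\[
 f_o:=S_\Sigma(\omega_o)-|\Weyl\omega_o|,\qquad o\subset I.
\]
The integer $|\Weyl\omega_o|$ is even, so it is both real and quaternionic. If $o=\{\alpha\}$, then $f_o$ thus has the type of the fundamental representation at $\alpha$. If $o$ has two nodes, then $\omega_o$ is even because $[\Sigma]$ fixes $2\rho^\vee$, and so $f_o$ is real. There are $\frac12b_\CC(I)$ orbits of this second kind. Lemma~\ref{lem:degree} completes the proof.
\end{proof}

For $G=G_2$, $F_4$, $E_6$ or $E_8$, the monoid $M_\Sigma$ lies in the root lattice, so all self-dual elements of $\RG$ are real. For these groups, Lemma~\ref{lem:degree} places all generators in degree~$3$ as soon as condition (regular) holds.

\section{Proof of Theorem~\ref{thm:F4}}
By the preceding paragraph, it suffices to verify condition (regular). The case $H=\Sigma$ is trivial. After \S\,\ref{sec:solitary}, we are left with the disconnected subdiagrams and the subdiagram of type $C_3$. As $X$ is the root lattice of $F_4$, we have $X\cap\RR H=\ZZ H$.

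A disconnected $H$ has two components, each of type $A_1$ or $A_2$. One consists of long roots and the other of short roots. The monoid $M_H$ is free on their highest roots, which are orthogonal, say of squared lengths $2$ and $1$. All other non-zero elements of $M_H$ have squared length at least $3$. So condition (solitary) holds.

For $H$ of type $C_3$, the usual coordinates give
\[
 M_H=\{t\in\ZZ^3\mid t_1\geq t_2\geq t_3\geq0,\ t_1+t_2+t_3\text{ even}\}.
\]
This monoid is generated by $(1,1,0)$, $(2,0,0)$, $(2,1,1)$ and $(2,2,2)$. They are solitary, as each of $2,4,6,12$ is a sum of three squares in only one way. By \S\,\ref{sec:regular}, $\pi$ is surjective.

Equation \eqref{eq:leading} shows that $\h^+(\RL)$ is a domain. It contains three algebraically independent elements by Lemma~\ref{lem:orbits}(b). It does not contain four: the monomials of degree at most $N$ in any four elements lie in the span of the $s_H(\tau)$ with $\ell(\tau)\leq cN$, for some constant $c$, and this span has dimension $O(N^3)$. So $\ker\pi$ is a prime of height one in a polynomial ring in four variables. It is therefore generated by a single non-zero element, and condition (regular) holds.\qed

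\end{document}
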